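\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{nosep}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Orth}{\mathrm{O}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Diag}{\mathrm{Diag}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sym}{sym}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}

\title{An elementary proof of the classification of\\ Bures-Wasserstein minimizing geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
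The Bures-Wasserstein distance between two covariance matrices is the least Euclidean distance between their square factors. Thanwerdas and Pennec determined all its minimizing geodesics. Those from $\Sigma$ to $\Lambda$ have constant rank between their end points, and they correspond bijectively to the $(k-r)\times(l-r)$ matrices of spectral norm at most one, where $k=\rk\Sigma$, $l=\rk\Lambda$ and $r=\rk(\Sigma\Lambda)$. We give a short proof of the complete result that uses only linear algebra. Firstly, we align every point of a geodesic with one factor of its midpoint, and a single inequality shows that the aligned factors lie on a straight line. Secondly, we write the geodesic as $F_tGF_t^\top$, where $F_t$ is an explicit injective matrix and $G$ is a constant Gram matrix. The parametrization, the uniqueness criterion and the exact rank of each geodesic are all read from $G$.
\end{abstract}

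\noindent\textbf{Key words.} Covariance matrices, Bures-Wasserstein distance, minimizing geodesics, Procrustes problem, Gram matrices

\smallskip
\noindent\textbf{AMS subject classifications.} 15B48, 15A23, 53C22, 54E35

\section{Introduction}

Covariance matrices are singular whenever they come from few observations or from linearly dependent variables. To interpolate between such data, one needs a distance on the whole cone of positive semi-definite matrices. The Bures-Wasserstein distance is a standard choice. It arises as the Wasserstein distance between centered Gaussian laws \cite{Dowson82,Olkin82} and as a Procrustes distance between matrix factors \cite{Dryden09}.

At fixed rank this distance is Riemannian. Its geodesics were studied in \cite{Takatsu11,Malago18,Bhatia19} for invertible matrices and in \cite{Massart20} for lower ranks. Thanwerdas and Pennec \cite[Theorems 6.2 and 6.4]{TP} then found all the minimizing geodesics between matrices of arbitrary ranks. Their proof follows the stratification by rank. A lemma on isotropy groups in Riemannian orbit spaces \cite{Alekseevsky03} first confines the interior of the geodesic to one stratum. The geodesic is then lifted horizontally. A description of the Riemannian logarithms of the stratum, built on \cite{Massart20}, is applied to each inner subsegment, and a limit is taken at the two ends. Finally, the geodesics are counted through a block decomposition of an orthogonal matrix.

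The question has since been approached from other directions. Yun and Zemel \cite{Yun25} describe the optimal couplings and the geodesics between degenerate Gaussian laws on a Hilbert space, using Douglas factorization and operator Schur complements. Acciaio, Bartl, Grass, Hou and Pammer \cite{Acciaio26} study a generalization to Gaussian processes, where interpolations are indexed by optimal Procrustes alignments, and they give rank criteria for uniqueness. Carrasco and Spehner \cite{Carrasco26} construct shortest arcs between singular density matrices, by regularization and by restriction to subspaces. One can also start from the general theorem that Wasserstein geodesics are displacement interpolations of optimal plans \cite[Section 7.2]{AGS}.

Our purpose is to prove the two theorems of \cite{TP} directly from the definition of the distance, without orbit spaces, Riemannian geometry, transport plans or approximation. The proof has three steps. (1) A sum of squares tells which pairs of factors realize the distance (Lemma \ref{lem:registered}). (2) The segment between such factors projects to a curve $F_tGF_t^\top$, where $F_t$ is injective and $G$ does not depend on $t$ (Lemma \ref{lem:normal}). (3) Every minimizing geodesic is such a projection, as one sees by aligning all its points with its midpoint (Lemma \ref{lem:midpoint}). Constancy of the rank, which is the starting point in \cite{TP}, becomes a consequence of step (2). That step also gives the value of the rank.

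The classification is due to \cite{TP}, and our contribution is the shorter route to it. The individual ideas have clear precedents. The factors of Definition \ref{def:adapted} are those of the counting argument in \cite{TP}. Step (1) is a form of the solution of the orthogonal Procrustes problem \cite{Schonemann66}, and its positivity criterion is Uhlmann's parallelism condition \cite{Uhlmann86}; see also \cite{Bhatia19}. Positive block matrices are the classical way to encode cross-covariances \cite{Olkin82}. Step (3) rests on the familiar fact that a shortest path has no corner. It is a matrix counterpart of the gluing of optimal plans at an intermediate time in \cite[Section 7.2]{AGS}. None of these works is needed to check the proofs.

Section \ref{sec:prelim} gives the definitions. Section \ref{sec:factors} carries out steps (1) and (2). Section \ref{sec:geodesics} contains step (3) and the two theorems, and Section \ref{sec:conclusion} concludes. The lemmas are proved where they are stated, and the theorems are deduced from them in the Appendix.

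\paragraph{Matrix notations.}
All matrices are real.
\begin{enumerate}[label=$\cdot$]
\item $\Mat(n)=\R^{n\times n}$, $\St(n,k)=\{P\in\R^{n\times k}\mid P^\top P=I_k\}$ and $\Orth(n)=\St(n,n)$.
\item $M\gs0$ means that $M$ is symmetric positive semi-definite, and $\Cov(n)=\{M\in\Mat(n)\mid M\gs0\}$.
\item $\sym(M)=\frac12(M+M^\top)$, and $M^-$ is the Moore-Penrose inverse.
\item $\|\cdot\|$ is the Euclidean (Frobenius) norm and $\|\cdot\|_{\mathrm S}$ is the spectral norm.
\item Blocks may be empty. In particular, $\R^{a\times0}=\St(a,0)$ has exactly one element, of norm $0$.
\end{enumerate}
\smallskip
We use the singular value decomposition, the existence and uniqueness of the square root $M^{1/2}\gs0$ of $M\gs0$, and the polar decomposition: each $X\in\Mat(n)$ equals $(XX^\top)^{1/2}U$ for some $U\in\Orth(n)$.

\section{Preliminary concepts}\label{sec:prelim}

\subsection{The Bures-Wasserstein distance}

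A \emph{factor} of $\Sigma\in\Cov(n)$ is a matrix $X\in\Mat(n)$ with $XX^\top=\Sigma$. By the polar decomposition, if $X$ is one factor, then the factors are exactly the matrices $XU$ with $U\in\Orth(n)$. In particular, they form a compact set.

\begin{definition}[Distance, registered factors]
The Bures-Wasserstein distance between $\Sigma,\Lambda\in\Cov(n)$ is
\[
d(\Sigma,\Lambda)=\min\{\|X-Y\|\mid X,Y\in\Mat(n),\ XX^\top=\Sigma,\ YY^\top=\Lambda\}.
\]
Two factors $X,Y$ that attain the minimum are called \emph{registered}.
\end{definition}

If $X,Y$ are registered, so are $XU,YU$ for all $U\in\Orth(n)$. Hence \emph{every factor of $\Sigma$ is registered with some factor of $\Lambda$}. Given three covariance matrices, registering factors of the first and the third with one factor of the second proves the triangle inequality for $d$.

\subsection{Geodesics}

\begin{definition}[Minimizing geodesic]
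A minimizing geodesic from $\Sigma$ to $\Lambda$ is a map $\gamma:[0,1]\to\Cov(n)$ such that $\gamma(0)=\Sigma$, $\gamma(1)=\Lambda$ and
\begin{equation}\label{eq:geodesic}
d(\gamma(s),\gamma(t))=(t-s)\,d(\Sigma,\Lambda)\qquad\text{for }0\ls s\ls t\ls1.
\end{equation}
\end{definition}

This is the notion used in \cite{TP}, namely a length-minimizing curve of constant speed. Indeed, such a curve satisfies \eqref{eq:geodesic}. Conversely, \eqref{eq:geodesic} implies that $\gamma$ is continuous and that all polygons inscribed in $\gamma_{|[s,t]}$ have length $(t-s)\,d(\Sigma,\Lambda)$.

For factors $X$ of $\Sigma$ and $Y$ of $\Lambda$, the projection of the segment from $X$ to $Y$ is
\begin{equation}\label{eq:projection}
\gamma_{X,Y}(t)=\big((1-t)X+tY\big)\big((1-t)X+tY\big)^\top=(1-t)^2\Sigma+t^2\Lambda+2t(1-t)\sym(XY^\top).
\end{equation}

\section{Factors of two covariance matrices}\label{sec:factors}

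In this section, we describe the registered pairs $X,Y$ and the corresponding curves $\gamma_{X,Y}$. From now on we fix $\Sigma,\Lambda\in\Cov(n)$ and we set $k=\rk\Sigma$, $l=\rk\Lambda$, $r=\rk(\Sigma\Lambda)$ and $m=k+l-r$.

\subsection{Registered factors}

Write $\Sigma=AA^\top$ and $\Lambda=BB^\top$ with $A\in\R^{n\times k}$ and $B\in\R^{n\times l}$ injective. Since $\Sigma\Lambda=A(A^\top B)B^\top$, the matrix $A^\top B$ has rank $r$. Multiplying $A$ and $B$ on the right by the orthogonal matrices of a singular value decomposition of $A^\top B$, we may assume that
\begin{equation}\label{eq:adapted}
A^\top B=\begin{pmatrix}D&0\\0&0\end{pmatrix},\qquad D=\Diag(d_1,\dots,d_r),\quad d_i>0.
\end{equation}

\begin{definition}[Adapted factors]\label{def:adapted}
We fix such a pair $A,B$. We split $A=[A_1~A_2]$ and $B=[B_1~B_2]$, where $A_1$ and $B_1$ have $r$ columns.
\end{definition}

The factors of $\Sigma$ are the matrices $[A~0]U$ with $U\in\Orth(n)$, and similarly for $\Lambda$. So the factors of $\Sigma$ and $\Lambda$ are exactly the matrices
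\[
X=AP^\top,\quad P=[P_1~P_2]\in\St(n,k),\qquad\qquad Y=BQ^\top,\quad Q=[Q_1~Q_2]\in\St(n,l),
\]
where $P_1$ and $Q_1$ have $r$ columns.

\begin{lemma}[Registered factors]\label{lem:registered}
For all such $X,Y$, we have $(X^\top\Lambda X)^{1/2}=P_1DP_1^\top$ and
\[
X,Y\text{ are registered}\iff P_1=Q_1\iff X^\top Y=(X^\top\Lambda X)^{1/2}\iff X^\top Y\gs0.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:adapted}, $X^\top Y=P_1DQ_1^\top$. Thus $X^\top\Lambda X=(X^\top Y)(X^\top Y)^\top=P_1D^2P_1^\top$, whose square root is $P_1DP_1^\top$. The second equivalence follows because $P_1D$ is injective, and the third follows from the uniqueness of the square root. For the first, let $p_i,q_i$ be the columns of $P_1,Q_1$. They are unit vectors and $\tr(X^\top Y)=\sum_id_i\,p_i^\top q_i$, so
\[
\|X-Y\|^2=\tr\Sigma+\tr\Lambda-2\tr D+\sum_{i=1}^rd_i\|p_i-q_i\|^2.
\]
The last sum is non-negative and vanishes exactly when $P_1=Q_1$. This case occurs, for instance when $P$ and $Q$ consist of the first $k$ and $l$ columns of $I_n$.
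\end{proof}

Taking $X=\Sigma^{1/2}$ also gives the usual formula $d(\Sigma,\Lambda)^2=\tr\big(\Sigma+\Lambda-2(\Sigma^{1/2}\Lambda\Sigma^{1/2})^{1/2}\big)$.

\subsection{Segments between registered factors}

For $t\in[0,1]$ and $R_0\in\R^{(k-r)\times(l-r)}$, we define $F_t\in\R^{n\times m}$ and $G(R_0)\in\Mat(m)$ by
\[
F_t=\big[\,(1-t)A_1+tB_1\quad(1-t)A_2\quad tB_2\,\big],\qquad
G(R_0)=\begin{pmatrix}I_r&0&0\\0&I_{k-r}&R_0\\0&R_0^\top&I_{l-r}\end{pmatrix}.
\]

\begin{lemma}[Normal form]\label{lem:normal}
~
\begin{enumerate}
\item (Injectivity) For $0<t<1$, the matrix $F_t$ is injective. In particular, $m\ls n$.
\item (Curves) The curves $\gamma_{X,Y}$ with $X,Y$ registered are exactly the curves $t\mapsto F_tG(R_0)F_t^\top$ with $\|R_0\|_{\mathrm S}\ls1$.
\item (Rank) For $0<t<1$, the matrix $F_tG(R_0)F_t^\top$ determines $R_0$. Its rank is $\rk G(R_0)=k+\rk(I_{l-r}-R_0^\top R_0)$, which is at least $\max(k,l)$.
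\end{enumerate}
\end{lemma}

\begin{proof}
1. Split $z\in\R^m$ into blocks $u,v,w$ of sizes $r,k-r,l-r$. Then $F_tz=a+b$ with $a=(1-t)A\binom uv$ and $b=tB\binom uw$. By \eqref{eq:adapted}, $a^\top b=t(1-t)\,u^\top Du\gs0$, so $\|F_tz\|^2\gs\|a\|^2+\|b\|^2$. Hence $F_tz=0$ forces $a=b=0$, and then $z=0$ since $A$ and $B$ are injective.

2. By Lemma \ref{lem:registered}, the registered pairs are $X=A[P_1~P_2]^\top$ and $Y=B[P_1~Q_2]^\top$, where $[P_1~P_2]$ and $[P_1~Q_2]$ have orthonormal columns. In terms of $W=[P_1~P_2~Q_2]\in\R^{n\times m}$, this orthonormality says exactly that $W^\top W=G(R_0)$ for some $R_0$. Moreover $(1-t)X+tY=F_tW^\top$, so
\[
\gamma_{X,Y}(t)=F_tG(R_0)F_t^\top.
\]
Since $m\ls n$, a matrix of size $m$ has the form $W^\top W$ if and only if it is positive semi-definite (append $n-m$ zero rows to its square root). So the matrices $R_0$ that occur are those with $G(R_0)\gs0$. This means $\|R_0\|_{\mathrm S}\ls1$, because
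\begin{equation}\label{eq:square}
z^\top G(R_0)z=\|u\|^2+\|v+R_0w\|^2+w^\top(I_{l-r}-R_0^\top R_0)w.
\end{equation}

3. As $F_t$ has a left inverse, $F_tG(R_0)F_t^\top$ determines $G(R_0)$ and has the same rank. The value of this rank is given by \eqref{eq:square}. It is at least $\max(k,l)$ because $I_k$ and $I_l$ are submatrices of $G(R_0)$.
\end{proof}

\section{Minimizing geodesics on $\Cov(n)$}\label{sec:geodesics}

In this section, we show that the curves of Lemma \ref{lem:normal} are all the minimizing geodesics. We then state the two theorems of \cite{TP}, the second one completed by the formula for the rank.

\subsection{Characterization of minimizing geodesics}

\begin{lemma}[Registration with the midpoint]\label{lem:midpoint}
The minimizing geodesics from $\Sigma$ to $\Lambda$ are exactly the curves $\gamma_{X,Y}$, where $X,Y$ are registered factors of $\Sigma,\Lambda$.
\end{lemma}

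\begin{proof}
Set $\delta=d(\Sigma,\Lambda)$. Let $\gamma$ be a minimizing geodesic and fix a factor $M$ of $\gamma(\frac12)$. For each $t\ne\frac12$, choose any factor of $\gamma(t)$ registered with $M$, and write it as $M+(t-\frac12)V_t$. By \eqref{eq:geodesic}, $\|V_t\|=\delta$. For $s<\frac12<t$, put $\alpha=\frac12-s$ and $\beta=t-\frac12$. The chosen factors of $\gamma(s)$ and $\gamma(t)$ differ by $\alpha V_s+\beta V_t$, so
\[
(\alpha+\beta)^2\delta^2=d(\gamma(s),\gamma(t))^2\ls\|\alpha V_s+\beta V_t\|^2=(\alpha+\beta)^2\delta^2-\alpha\beta\,\|V_s-V_t\|^2.
\]
Hence $V_s=V_t$ whenever $s<\frac12<t$, so all the $V_t$ are equal to one matrix $V$. Therefore $\gamma=\gamma_{X,Y}$ with $X=M-\frac12V$ and $Y=M+\frac12V$. These factors are registered since $\|V\|=\delta$.

Conversely, let $\gamma=\gamma_{X,Y}$ with $\|X-Y\|=\delta$. For $s\ls t$, the definition of $d$ gives $d(\gamma(s),\gamma(t))\ls(t-s)\delta$. Using this bound on $[0,s]$ and $[t,1]$, the triangle inequality gives $\delta\ls s\delta+d(\gamma(s),\gamma(t))+(1-t)\delta$. Together these prove \eqref{eq:geodesic}.
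\end{proof}

\begin{theorem}[Formula of the minimizing geodesics {\cite[Theorem 6.2]{TP}}]\label{thm:formula}
Let $X,Y$ be arbitrary factors of $\Sigma,\Lambda$. A curve $\gamma:[0,1]\to\Cov(n)$ is a minimizing geodesic from $\Sigma$ to $\Lambda$ if and only if there is $R\in\Orth(n)$ such that $X^\top YR^\top\gs0$ and
\[
\gamma(t)=(1-t)^2\Sigma+t^2\Lambda+2t(1-t)\sym(XRY^\top)\qquad\text{for all }t\in[0,1].
\]
In that case $X^\top YR^\top=(X^\top\Lambda X)^{1/2}$, and the rank of $\gamma$ on $(0,1)$ is a constant $p\gs\max(k,l)$.
\end{theorem}

\noindent\emph{The proof is in Appendix \ref{app:formula}.}

\subsection{Number and rank of minimizing geodesics}

Reversing time if necessary, we may assume that $k\gs l$.

\begin{theorem}[Classification of the minimizing geodesics {\cite[Theorem 6.4]{TP}}]\label{thm:number}
Assume $k\gs l$. Then $l-r\ls n-k$ and the following statements hold.
\begin{enumerate}
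\item (Parametrization) The map $R_0\mapsto\gamma^{R_0}$, where
\[
\gamma^{R_0}(t)=(1-t)^2\Sigma+t^2\Lambda+2t(1-t)\sym(A_1B_1^\top+A_2R_0B_2^\top),
\]
is a bijection from $\{R_0\in\R^{(k-r)\times(l-r)}\mid\|R_0\|_{\mathrm S}\ls1\}$ onto the set of minimizing geodesics from $\Sigma$ to $\Lambda$.
\item (Number) If $r=l$, in particular if $k=n$, there is exactly one minimizing geodesic. If $r<l$, there are infinitely many.
\item (Rank) On $(0,1)$, the geodesic $\gamma^{R_0}$ has rank $k+\rk(I_{l-r}-R_0^\top R_0)$. It has rank $k$ on $[0,1)$ (on $[0,1]$ when $l=k$) if and only if $R_0\in\St(k-r,l-r)$. These geodesics of minimal rank are counted in Table \ref{tab:number}.
\item (Canonical geodesic) The parameter $R_0=0$ gives
\[
\gamma^0(t)=(1-t)^2\Sigma+t^2\Lambda+2t(1-t)\sym\Big(\Sigma^{1/2}\big((\Sigma^{1/2}\Lambda\Sigma^{1/2})^{1/2}\big)^-\Sigma^{1/2}\Lambda\Big).
\]
When $r=l$, this is the only minimizing geodesic and it has rank $k$ on $[0,1)$.
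\end{enumerate}
\end{theorem}

\noindent\emph{The proof is in Appendix \ref{app:number}.}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
Ranks & Of rank $k$ on $[0,1)$ & Of any rank\\
\hline
$r=l$ & $1$ & $1$\\
$r<l$ and $k=r+1$ (so $k=l$) & $2$ & $\infty$\\
$r<l$ and $k\gs r+2$ & $\infty$ & $\infty$\\
\hline
\end{tabular}
\caption{Number of minimizing geodesics from $\Sigma$ to $\Lambda$ when $k\gs l$.}
\label{tab:number}
\end{table}

\begin{remark}
Table \ref{tab:number} covers all the rows of \cite[Table 2]{TP}, and our parameter $R_0$ is the same as the one used there. Statement 3 adds the rank for an arbitrary parameter, and hence the converse of \cite[Theorem 6.4(4)]{TP}.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

The classification of Bures-Wasserstein minimizing geodesics follows from one inequality at the midpoint and one Gram matrix. The inequality never refers to the rank, so the strata need not be studied separately. Its proof applies unchanged to the quotient of any Euclidean space by a compact group of linear isometries. What is specific to covariance matrices is the Gram matrix $G(R_0)$. Its positivity is the condition $\|R_0\|_{\mathrm S}\ls1$, and its rank is the rank of the geodesic.

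\appendix
\section{Appendix}

We deduce the two theorems from Lemmas \ref{lem:registered}, \ref{lem:normal} and \ref{lem:midpoint}.

\subsection{Theorem \ref{thm:formula} (Formula of the minimizing geodesics)}\label{app:formula}

\begin{proof}
By Lemma \ref{lem:midpoint}, the minimizing geodesics are the curves $\gamma_{X',Y'}$ with $X',Y'$ registered. Multiplying $X'$ and $Y'$ on the right by the same orthogonal matrix preserves both the curve and the registration, so we may take $X'=X$. The factors of $\Lambda$ are the matrices $Y'=YR^\top$ with $R\in\Orth(n)$. By Lemma \ref{lem:registered}, $X$ and $YR^\top$ are registered if and only if $X^\top YR^\top\gs0$, and then $X^\top YR^\top=(X^\top\Lambda X)^{1/2}$. The formula for $\gamma$ is \eqref{eq:projection}. The claim on the rank follows from statements 2 and 3 of Lemma \ref{lem:normal}.
\end{proof}

\subsection{Theorem \ref{thm:number} (Classification of the minimizing geodesics)}\label{app:number}

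\begin{proof}
The inequality $l-r\ls n-k$ is the inequality $m\ls n$ of Lemma \ref{lem:normal}.

1. Expanding the product gives $F_tG(R_0)F_t^\top=\gamma^{R_0}(t)$. The map therefore has the stated image by Lemmas \ref{lem:midpoint} and \ref{lem:normal}(2), and it is injective by Lemma \ref{lem:normal}(3).

2. Since $k\gs l\gs r$, the ball is a point if $r=l$ and is infinite if $r<l$. If $k=n$, then $l-r\ls n-k$ forces $r=l$.

3. The rank is given by Lemma \ref{lem:normal}(3). It equals $k$ exactly when $R_0^\top R_0=I_{l-r}$, and the end points have ranks $k$ and $l$. The set $\St(k-r,l-r)$ is a point if $r=l$. If $r<l$, it is $\{\pm1\}$ when $k-r=1$. It is infinite when $k-r\gs2$, since the first column can be any unit vector.

4. Write the factor $\Sigma^{1/2}$ as $AP^\top$. It is symmetric, so it also equals $PA^\top$. By Lemma \ref{lem:registered}, $(\Sigma^{1/2}\Lambda\Sigma^{1/2})^{1/2}=P_1DP_1^\top$, whose Moore-Penrose inverse is $P_1D^{-1}P_1^\top$. Since $AP^\top P_1=A_1$ and $A_1^\top B=[D~0]$, we obtain
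\[
\Sigma^{1/2}\big((\Sigma^{1/2}\Lambda\Sigma^{1/2})^{1/2}\big)^-\Sigma^{1/2}\Lambda=A_1D^{-1}A_1^\top BB^\top=A_1B_1^\top.
\]
This is the matrix inside $\sym$ in statement 1 for $R_0=0$. The case $r=l$ follows from statements 2 and 3.
\end{proof}

\end{document}
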